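# Restricted invertibility by deleting one column at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the restricted invertibility theorem of Naor and Youssef, with their unspecified universal constant replaced by 1. The proof uses the spectral theorem, one application of Cauchy–Schwarz, and a formula for the inverse of a principal submatrix, which we verify directly.

## 1. Introduction

Let $A$ be a real $n\times m$ matrix with columns $a_1,\dots,a_m$. Put $G=A^{\mathsf T}A$, and let $\lambda_1\ge\dots\ge\lambda_m\ge0$ be its eigenvalues, so that $\lambda_i=\mathsf s_i(A)^2$. For $\sigma\subseteq\{1,\dots,m\}$, write $AJ_\sigma$ for the matrix with columns $(a_j)_{j\in\sigma}$, and $M_\sigma$ for the principal submatrix of a square matrix $M$ indexed by $\sigma$. Then

$$\|(AJ_\sigma)^{-1}\|=\lambda_{\min}(G_\sigma)^{-1/2},$$

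where the inverse is taken on the range of $AJ_\sigma$ and the norm is the operator norm.

**Theorem 1.** *Let $1\le k<r\le\operatorname{rank}A$ be integers. There is a set $\sigma\subseteq\{1,\dots,m\}$ with $|\sigma|=k$ such that*

$$\lambda_{\min}(G_\sigma)\ \ge\ \frac{r-k}{(r-1)(m-r+1)}\sum_{i=r}^m\lambda_i .$$

Since $(r-1)(m-r+1)\le mr$, choosing the best $r$ gives

$$\|(AJ_\sigma)^{-1}\|\ \le\ \min_{k<r\le \operatorname{rank}A}\sqrt{\frac{mr}{(r-k)\sum_{i=r}^m\mathsf s_i(A)^2}}. \tag{1}$$

This is the main theorem of Naor and Youssef [NY, Theorem 6], for the full range of parameters and with constant 1.

### Previous results

Restricted invertibility was discovered by Bourgain and Tzafriri [BT] and extended by Vershynin [V]. There are three main approaches.

**The classical method.** Naor and Youssef prove (1), up to a constant, in two stages. They first choose $r$ columns of maximal volume and apply Ky Fan's maximum principle. They then pass to $k$ columns by an argument of Giannopoulos [G], which uses the Sauer–Shelah lemma, the little Grothendieck inequality, Pietsch domination and two nested inductions. Their shorter alternative quotes a theorem of [G] that is equivalent to this second stage.

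**The barrier method.** Building on [BSS], Spielman and Srivastava [SS] add columns one at a time. They obtain

$$\lambda_{\min}(G_\sigma)\ge\big(1-\sqrt{k/\kappa}\big)^2\,\frac{\operatorname{tr}G}{m}\qquad\text{for } k<\kappa=\frac{\operatorname{tr}G}{\lambda_1}.$$

Their proof is elementary, but the result stops at the stable rank $\kappa$ and does not give (1).

**Interlacing polynomials.** Marcus, Spielman and Srivastava [MSS] improve $\kappa$ to $(\operatorname{tr}G)^2/\operatorname{tr}G^2$. Related bounds appear in [NY, Theorem 11] and in work of Xie [X]. Ravichandran [R] selects principal submatrices using derivatives of the characteristic polynomial. These proofs have three parts: computing an averaged characteristic polynomial, using real-rootedness and interlacing to compare it with an individual one, and bounding its roots.

### What is new

The contribution is the proof in Section 2, which rests on two observations.

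1. The property "$M$ is positive definite and $\operatorname{tr}M^{-1}\le1$" is preserved when we subtract the identity and delete a suitable row and the matching column.
2. Iterating this on a multiple of $G+tI$, for one explicit $t$, gives Theorem 1.

Neither stage of the proof in [NY] is needed, and no polynomials appear. Unlike in [SS], every matrix that we invert is positive definite, and there is only one quantity to track.

The trace of a shifted inverse as a potential, and the choice of an index by averaging, come from [BSS, SS]. Greedy deletion controlled by the trace of an inverse was used for a different subset selection problem in [HM, AB]. Lemma 2 below can be viewed as a matrix counterpart of the barrier estimate for derivatives of polynomials used in [R].

Bounds of this strength can also be reached by interlacing. For example, the closing remark of [NY], combined with our inequality (3), gives (1) up to a constant when $r\ge k+2$. That route needs all three parts of the polynomial method. Ours needs only an analogue of the last part, which here is one application of Cauchy–Schwarz.

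Attributions to work other than [NY] are from memory, and I could not search the recent literature. No cited result is used in the proof.

## 2. The proof

Call a real symmetric matrix $M$ **good** if it is positive definite and $\operatorname{tr}M^{-1}\le1$. All eigenvalues of a good matrix are at least 1. They are strictly greater than 1 if its order is at least 2.

**Lemma 2.** *If $M$ is good and has order $\ell\ge2$, then $M-I$ has a good principal submatrix of order $\ell-1$.*

*Proof.* Let $\mu_1,\dots,\mu_\ell>1$ be the eigenvalues of $M$. The matrix $N=M-I$ is positive definite. Hence so is the matrix $N^{(i)}$ obtained by deleting its $i$th row and column. Put $R=N^{-1}$.

The matrix $X=R-Re_ie_i^{\mathsf T}R/R_{ii}$ has zero $i$th row and column, and $NX=I-e_ie_i^{\mathsf T}R/R_{ii}$ agrees with $I$ outside row $i$. So $X$ is the inverse of $N^{(i)}$, padded with zeros. Taking traces gives

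$$\operatorname{tr}\,(N^{(i)})^{-1}=\operatorname{tr}R-\frac{(R^2)_{ii}}{R_{ii}}. \tag{2}$$

By Cauchy–Schwarz and $\sum_j1/\mu_j\le1$,

$$(\operatorname{tr}R)^2=\Big(\sum_j\frac1{\mu_j-1}\Big)^2\le\Big(\sum_j\frac1{\mu_j}\Big)\Big(\sum_j\frac{\mu_j}{(\mu_j-1)^2}\Big)\le\operatorname{tr}R+\operatorname{tr}R^2 .$$

Therefore the average of (2) over $i$, with the positive weights $R_{ii}/\operatorname{tr}R$, is

$$\operatorname{tr}R-\frac{\operatorname{tr}R^2}{\operatorname{tr}R}\le1.$$

So some $N^{(i)}$ is good. ∎

**Corollary 3.** *If $M$ is positive definite of order $m$ and $1\le k\le m$, then there is a set $\sigma$ with $|\sigma|=k$ and*

$$\lambda_{\min}(M_\sigma)\ge\frac{m-k+1}{\operatorname{tr}M^{-1}} .$$

*Proof.* Rescale so that $\operatorname{tr}M^{-1}=1$. Applying Lemma 2 a total of $m-k$ times gives a good matrix $M_\sigma-(m-k)I$ with $|\sigma|=k$. Its eigenvalues are at least 1. ∎

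**Proof of Theorem 1.** Put $t=\frac1{r-1}\sum_{i=r}^m\lambda_i$, which is positive because $2\le r\le\operatorname{rank}A$. Since $\lambda_i\ge\lambda_r$ for $i<r$ and $\lambda_i\le\lambda_r$ for $i\ge r$,

$$m-t\operatorname{tr}(G+tI)^{-1}=\sum_{i=1}^m\frac{\lambda_i}{\lambda_i+t}\ \ge\ \frac{(r-1)\lambda_r+\sum_{i=r}^m\lambda_i}{\lambda_r+t}=r-1. \tag{3}$$

Thus $\operatorname{tr}(G+tI)^{-1}\le(m-r+1)/t$. Corollary 3, applied to $G+tI$, gives a set $\sigma$ of size $k$ with

$$\lambda_{\min}(G_\sigma)\ \ge\ \frac{m-k+1}{m-r+1}\,t-t=\frac{r-k}{(r-1)(m-r+1)}\sum_{i=r}^m\lambda_i .\qquad ∎$$

## 3. Further consequences

The proof of the main theorem is complete. The same argument also gives the following companion results to it.

### The weighted form

Naor and Youssef note that their theorem has a weighted version. It follows from Theorem 1: *for any $w_1,\dots,w_m>0$ there is a set $\sigma$ of size $k$ with*

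$$\mathsf s_{\min}\big((a_j/w_j)_{j\in\sigma}\big)^2\ \ge\ \frac{r-k}{r-1}\cdot\frac{\sum_{i=r}^m\lambda_i}{\sum_{j=1}^m w_j^2}.$$

Suppose first that each $w_j^2$ is an integer, and replace $a_j$ by $w_j^2$ copies of $a_j/w_j$. The new matrix has $\sum_jw_j^2$ columns. It has the same nonzero singular values as $A$, because $AA^{\mathsf T}$ is unchanged. Theorem 1 selects $k$ of its columns satisfying the stated bound. These columns are linearly independent, so they come from distinct indices $j$.

The case of rational $w_j^2$ follows by scaling. The general case follows by continuity, since there are finitely many sets $\sigma$.

### Average distances in place of the worst distance

Suppose that $A$ has independent columns, and let $h_j$ be the distance from $a_j$ to the span of the others. Let $k=(1-\varepsilon)m$ with $0<\varepsilon<1$. Theorems 9 and 11 of [NY] give sets of size $k$ for which $\|(AJ_\sigma)^{-1}\|$ is at most a constant times, respectively,

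$$\frac1{\sqrt\varepsilon}\max_j h_j^{-1}\qquad\text{and}\qquad\frac1\varepsilon\Big(\frac1m\sum_jh_j^{-2}\Big)^{1/2}.$$

Naor and Youssef ask whether the better features of these two bounds can be combined. They can. Cramer's rule and the base-times-height formula for Gram determinants give $(G^{-1})_{jj}=h_j^{-2}$. So Corollary 3 with $M=G$ yields

$$\|(AJ_\sigma)^{-1}\|\le\frac1{\sqrt\varepsilon}\Big(\frac1m\sum_jh_j^{-2}\Big)^{1/2}.$$

### An algorithm

Naor and Youssef also ask whether their main theorem can be made algorithmic. The proof above is a deterministic algorithm. Start with $M=c\,(G+tI)$, where $c=\operatorname{tr}(G+tI)^{-1}$, and repeat the following steps until $k$ indices remain:

1. Replace $M$ by $M-I$ and compute $R=M^{-1}$.
2. Delete the row and column whose index $i$ maximizes $(R^2)_{ii}/R_{ii}$.

By (2) and Lemma 2, the matrix is good after every round. The surviving indices therefore satisfy Theorem 1. Once $G$ and $t$ have been computed, this takes $O(m^4)$ arithmetic operations.

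An approximation to $t$ suffices. Decreasing $t$ only increases the sum $\sum_i\lambda_i/(\lambda_i+t)$ in (3), so using any value in $[t/2,t]$ loses at most a factor of 2 in Theorem 1.
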